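\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

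\begin{document}

\title[Quantum unique ergodicity for arbitrary level]{A short proof of quantum
unique ergodicity for newforms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson, Pitale and Saha proved that the mass of a holomorphic newform of weight
$k$ and level $q$ equidistributes on the modular curve of level one as
$qk\to\infty$, at a rate that saves a power of the powerful part of $q$. We give
a short proof of their theorem, including the rate. The local Rankin--Selberg
integral is evaluated for all types of representation at once, by comparing two
lattices. The sieve is applied only at Atkin--Lehner translates of the cusp
$\infty$, so that no information about the other cusps is needed. Weak
subconvexity is not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Write $Y_0(q)=\Gamma_0(q)\backslash\mathbb H$ and $d\mu=y^{-2}\,dx\,dy$. Given a
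holomorphic newform $f$ of even weight $k$ on $\Gamma_0(q)$ and a bounded
measurable function $\phi$ on $Y_0(1)$, put
\[
\mu_f(\phi)=\int_{Y_0(q)}\phi(z)\,y^k|f(z)|^2\,d\mu,\qquad
D_f(\phi)=\frac{\mu_f(\phi)}{\mu_f(1)}-\frac3\pi\int_{Y_0(1)}\phi\,d\mu .
\]
The holomorphic analogue of quantum unique ergodicity is the assertion that
$D_f(\phi)\to0$. Holowinsky and Soundararajan \cite{HS} proved it for $q=1$ and
$k\to\infty$. The level aspect, conjectured by Kowalski, Michel and VanderKam
\cite{KMV}, was treated by Nelson \cite{N1} for squarefree $q$ and by Nelson,
Pitale and Saha \cite{NPS} in general. The purpose of this paper is to give a
simpler proof of the two main theorems of \cite{NPS}.

\begin{theorem}[Nelson--Pitale--Saha]\label{thm:main}
For every bounded continuous function $\phi$ on $Y_0(1)$, we have
$D_f(\phi)\to0$ as $qk\to\infty$.
\end{theorem}

This is deduced in Section \ref{sec:end} from a quantitative statement.

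\begin{theorem}[Nelson--Pitale--Saha]\label{thm:rate}
Let $\phi$ be a Maass eigencuspform or an incomplete Eisenstein series on
$Y_0(1)$, and let $q_0$ be the product of the primes dividing $q$. Then
\[
D_f(\phi)\ll_\phi (q/q_0)^{-\delta_1}\log(qk)^{-\delta_2}
\]
for certain absolute constants $\delta_1,\delta_2>0$.
\end{theorem}

\begin{remark}
Our proof gives $\delta_1=\delta_2=1/1000$. We have not optimized these values;
see \cite{Wtt} for better ones. When $f$ has complex multiplication we use
Siegel's theorem, which makes the implied constant ineffective but does not
affect the exponents.
\end{remark}

\subsection{Earlier work}
Like \cite{HS,N1,NPS}, we play an estimate from $L$-functions against one from
Holowinsky's sieve method \cite{Hol}. In \cite{NPS}, each of these meets an
obstacle at the primes whose square divides $q$.

The first estimate requires the local factors in Ichino's formula. In
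\cite[\S2]{NPS} these are reduced, by a lemma of Michel and Venkatesh, to local
Rankin--Selberg integrals. The latter are found by determining the support of
the Whittaker newform and then applying the local functional equation in five
cases, according to the type of the representation. Hu \cite{Hu} treats more
general local integrals by explicit computation with Whittaker functions and
matrix coefficients. Nelson \cite{N2} has a soft and very general upper bound,
but it is of convexity strength and does not give the saving in $q/q_0$.

The second estimate involves the Fourier coefficients of $f$ at every cusp of
$\Gamma_0(q)$. These need not be multiplicative or obey Deligne's bound. In
\cite[\S\S3.4, 3.5, 3.7]{NPS} their mean squares are computed, the sieve is
reworked to accommodate them, and a delicate sum over the cusps is estimated.
The two estimates are then combined with the help of Soundararajan's weak
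subconvexity theorem \cite{Sou}.

\subsection{A sketch of the proof}
We keep the reduction to local Rankin--Selberg integrals from \cite{NPS}, and
the idea of exploiting their functional equation. Two observations then remove
the obstacles just described.

First, the set $p^n\Z_p\times\Z_p^\times$ is the difference of two lattices.
The zeta integral attached to this set is a constant. One of the lattices gives
the integral that we want, and the other gives an unknown integral with the same
functional equation. Replacing $s$ by $1-s$ provides a second linear relation,
and we eliminate the unknown (Theorem \ref{thm:local}).

Second, Holowinsky's method begins by inserting an incomplete Eisenstein series
that is nearly constant, and this series need not have level one. We attach it
to those cusps whose denominator is prime to the powerful part of $q$. They are
wide enough that the series remains nearly constant (Lemma \ref{lem:weight}),
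and at each of them the Fourier coefficients of $f$ are, up to sign, its Hecke
eigenvalues. The standard bound for shifted sums therefore applies as it stands.

In terms of the normalized Hecke eigenvalues $\lambda(n)$ of $f$, set
\[
X=qk,\qquad r=q/q_0,\qquad \Delta=\sum_{p\le X}\frac{(1-|\lambda(p)|)^2}{p}.
\]
Up to factors $(r\log X)^\eps$, our two bounds for $D_f(\phi)$ are
$(r\log X)^{-1/8}e^{18\Delta}$ and $e^{-\Delta/5}$, and Theorem \ref{thm:rate}
is a weighted geometric mean of them. The first bound matters only when $\Delta$
is small. The coefficients of $L(\ad f,s)$ are then small, so it suffices to
take absolute values in the approximate functional equation. This way of
estimating the $L$-values goes back to Iwaniec's course notes (see
\cite[\S4]{LMR}). Our uniform treatment of the two kinds of test function in
Section \ref{sec:sieve}, by subtracting the mean and integrating by parts, also
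appears in work of Zenz on Maass forms \cite[\S4.2]{Z}.

Section \ref{sec:local} contains the local argument and Section \ref{sec:global}
the global one. No result of \cite{NPS}, and no case of Theorem \ref{thm:main},
is assumed.

\section{Local calculations}\label{sec:local}

\subsection{Notation and preliminaries}
Fix a prime $p$. Put $G=\GL_2(\Q_p)$, $K=\GL_2(\Z_p)$, $a(y)=\diag(y,1)$ and
$\zeta_p(s)=(1-p^{-s})^{-1}$. Let $U$ be the group of matrices
$u(x)=\smat1x01$, and let $K_0(p^n)$ consist of the elements of $K$ whose lower
left entry lies in $p^n\Z_p$. Haar measures give volume one to $\Z_p$,
$\Z_p^\times$, $K$ and $\PGL_2(\Z_p)$.

Let $\pi$ be an irreducible tempered representation of $G$ with trivial central
character and conductor $p^n$. We realize it in its Whittaker model with respect
to a character $\psi$ of conductor $\Z_p$, with the invariant norm
$\|V\|^2=\int|V(a(y))|^2\,d^\times y$. The $K_0(p^n)$-fixed vectors form a line,
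spanned by a unit vector $W$. This is an eigenvector of $\smat01{-p^n}0$, and if
$n\ge2$ then $|W(a(y))|$ is the characteristic function of $\Z_p^\times$ (see
\cite{Cas,Sch}).

We abbreviate the Rankin--Selberg factor $L(\pi\times\pi,s)$ to $L_p(s)$. By
temperedness,
\begin{equation}\label{eq:Lp}
L_p(s)=\prod_{i=1}^d(1-\alpha_ip^{-s})^{-1},\qquad 1\le d\le4,\quad|\alpha_i|\le1 .
\end{equation}
Let $p^N$ be the conductor of $\pi\times\pi$. If $n\le1$, then $\pi$ is
unramified or an unramified twist of the Steinberg representation, and $N=2n$.

For $V\in\pi$ and $\Re(s)\ge1$, define
\[
J(V,s)=\int_K\int_{\Q_p^\times}|V(a(y)\kappa)|^2|y|^{s-1}\,d^\times y\,d\kappa,
\qquad R(V,s)=\frac{\zeta_p(2s)J(V,s)}{L_p(s)} .
\]
The numerator of $R(V,s)$ is Jacquet's zeta integral for $V$, $\overline V$ and
the characteristic function of $\Z_p^2$, which is its own Fourier transform. So
by \cite[\S14]{Jac}, $R(V,s)$ is a Laurent polynomial in $p^s$, and
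\begin{equation}\label{eq:fe}
R(V,s)=\epsilon_\pi\,p^{N(s-1/2)}R(V,1-s)
\end{equation}
with a sign $\epsilon_\pi$ that does not depend on $V$. The invariance of the
norm gives $J(W,1)=1$, whence $R(W,1)=\zeta_p(2)/L_p(1)\asymp1$. The local
factor that occurs in the global formulas is
\[
H_p(s)=R(W,s)/R(W,1).
\]
It has real coefficients as a Laurent polynomial in $p^s$.

\subsection{Statement of results}

\begin{lemma}\label{lem:N}
We have $N\le2\lceil n/2\rceil$. If $n\le1$, then $H_p(s)=p^{n(s-1)}$.
\end{lemma}

\begin{theorem}\label{thm:local}
If $n\ge2$, then
\[
(p^s-p^{1-s})R(W,s)=A(s)-\epsilon_\pi\,p^{N(s-1/2)}A(1-s),\quad\text{where}\quad
A(s)=\frac{p^{(n+1)s}}{(p^n+p^{n-1})L_p(s)} .
\]
\end{theorem}

The following is a form of the ``local Lindel\"of hypothesis'' of \cite{NPS}.

\begin{corollary}\label{cor:local}
If $n\ge2$, $0<\eta\le1/2$ and $|\Re(s)-1/2|\le\eta$, then
\[
H_p(s)H_p(1-s)\ll_\eta p^{-n+(2n-N)\eta}.
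\]
\end{corollary}

\subsection{The proofs}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Put $m=\lceil n/2\rceil$ and $V=a(p^{n-m})W$. Then $V$ is fixed by the principal
congruence subgroup of level $p^m$, which is normal in $K$. For $\kappa\in K$
and $x\in p^m\Z_p$ we therefore have
\[
V(a(y)\kappa)=V(a(y)u(x)\kappa)=\psi(xy)V(a(y)\kappa),
\]
so $V(a(y)\kappa)=0$ unless $|y|\le p^m$. Since $\zeta_p(2s)/L_p(s)$ is a power
series in $p^{-s}$, every monomial $p^{js}$ occurring in $R(V,s)$ has $j\le m$.
By \eqref{eq:fe} it also has $j\ge N-m$. As $R(V,1)\neq0$, it follows that
$N\le2m$. If $n\le1$, then $V=W$ and $N-m=m=n$, so only $j=n$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For a compact open set $S\subset\Q_p^2$ of row vectors and $\Re(s)\ge1$, let
\[
Z(S)=\int_{U\backslash G}|W(g)|^2\,1_S((0,1)g)\,|\det g|^s\,dg .
\]
In the coordinates $g=t\,a(y)\kappa$, with $t$ scalar, the invariant measure is
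$|y|^{-1}d^\times t\,d^\times y\,d\kappa$, and $(0,1)g$ is $t$ times the bottom
row of $\kappa$. The substitution $g\mapsto gg_0$ shows that
\[
Z(\Z_p^2g_0)=|\det g_0|^sL_p(s)R(g_0W,s)\qquad(g_0\in G).
\]
Taking $g_0=\smat01{-p^n}0$ and then $g_0=\diag(p^n,p)$, we obtain
\[
Z(p^n\Z_p\times\Z_p)=p^{-ns}L_p(s)R(W,s),\qquad
Z(p^n\Z_p\times p\Z_p)=p^{-(n+1)s}L_p(s)R(V,s),
\]
where $V=\diag(p^n,p)W$. The difference is $Z(p^n\Z_p\times\Z_p^\times)$. In
that integral $t$ is a unit and $\kappa\in K_0(p^n)$, so that
$|W(g)|=1_{\Z_p^\times}(y)$. Its value is thus the volume $(p^n+p^{n-1})^{-1}$
of $K_0(p^n)$. Hence
\[
p^sR(W,s)-R(V,s)=A(s),
\]
an identity of Laurent polynomials. Replacing $s$ by $1-s$ and applying
\eqref{eq:fe} gives
\[
p^{1-s}R(W,s)-R(V,s)=\epsilon_\pi\,p^{N(s-1/2)}A(1-s).
\]
Now subtract.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
The function $H_p(s)H_p(1-s)$ is a Laurent polynomial in $p^s$, invariant under
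$s\mapsto1-s$. By the maximum principle we may assume that $\Re(s)=1/2+\eta$.
Then $|p^s-p^{1-s}|\gg_\eta|p^s|$. By \eqref{eq:Lp} and the inequality
$N\le n+1$, both terms on the right in Theorem \ref{thm:local} are
$O(p^{-n}|p^{(n+1)s}|)$. Thus $H_p(s)\ll_\eta p^{-n/2+n\eta}$, while
$|H_p(1-s)|=p^{-N\eta}|H_p(s)|$ by \eqref{eq:fe}.
\end{proof}

\begin{remark}
Although we do not need it, Theorem \ref{thm:local} also proves, for tempered
$\pi$, the ``local Riemann hypothesis'' observed numerically in
\cite[\S1.7]{NPS}. Put $w=p^{s-1/2}$ and $a_i=p^{-1/2}\alpha_i$. Complex
conjugation permutes the $a_i$, so a zero of $H_p$ satisfies
$|w|^{2n+2-N-d}\prod|w-a_i|=\prod|1-\bar a_iw|$. The exponent is nonnegative by
Lemma \ref{lem:N}, and $|a_i|<1$. This forces $|w|=1$, that is, $\Re(s)=1/2$.
\end{remark}

\subsection{The local Ichino integral}
Let $\Xi_s$ be the spherical function, with $\Xi_s(1)=1$, of the unramified
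principal series $\sigma_s$ having Satake parameters $p^{\pm(s-1/2)}$. The local
integral in Ichino's formula and its normalization are
\[
I_p(s)=\int_{\PGL_2(\Q_p)}|\langle gW,W\rangle|^2\,\Xi_s(g)\,dg,\qquad
I_p^*(s)=\frac{L(\ad\pi,1)^2L(\ad\sigma_s,1)}{\zeta_p(2)^2L_p(s)L_p(1-s)}\,I_p(s).
\]
With our measures, the lemma of Michel and Venkatesh \cite[Lemma 3.4.2]{MV} says
that $I_p(s)=\zeta_p(1)J(W,s)J(W,1-s)$ for $\Re(s)=1/2$. As in
\cite[\S2.3]{NPS}, this extends to $0<\Re(s)<1$ because both sides are
holomorphic there. Indeed, $L_p(s)$ has no poles in $\Re(s)>0$, and by
temperedness the double coset $Ka(p^j)K$ contributes
$O_W((j+1)^3p^{-j\min(\Re(s),1-\Re(s))})$ to $I_p(s)$. Since
$L_p(1)=\zeta_p(1)L(\ad\pi,1)$ and
$L(\ad\sigma_s,1)=\zeta_p(1)\zeta_p(2s)\zeta_p(2-2s)$, we conclude that
\begin{equation}\label{eq:ichino-local}
I_p^*(s)=H_p(s)H_p(1-s)\qquad(0<\Re(s)<1).
\end{equation}

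\section{Proof of Theorem \ref{thm:rate}}\label{sec:global}

\subsection{Background and notation}
Normalize $f(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e^{2\pi inz}$ by
$\lambda(1)=1$. Put $F=y^k|f|^2$, and let $\nu$ be the probability measure
$F\,d\mu/\mu_f(1)$ on $Y_0(q)$. Recall that $X=qk$ and $r=q/q_0$. Since $\phi$
is bounded, we may assume that $X$ is large. Write $q=q_1q_2$, where $q_1$ is
the product of the primes dividing $q$ exactly once. Then $q_2\le r^2$, and
$q_2$ and $r$ have the same prime factors.

We write $A\lle B$ if $|A|\ll_{\phi,\eps}(r\log X)^\eps B$ for every $\eps>0$.
With $\omega$ counting distinct prime factors, we have for each fixed $c>0$
\begin{equation}\label{eq:harmless}
c^{\omega(q_2)}\lle1,\qquad\exp\Bigl(c\sum_{p\mid q}\frac1p\Bigr)\lle1 .
\end{equation}
For a real function $g$ on the primes, put
\[
\cP(g)=\frac1{\log X}\exp\sum_{p\le X}\frac{g(p)}p
\asymp\exp\sum_{p\le X}\frac{g(p)-1}p .
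\]

By Deligne's theorem, $|\lambda(n)|$ is at most the divisor function $\tau(n)$,
and the local components $\pi_p$ of $f$ are tempered. The function
$L(\ad f,s)=\sum b(n)n^{-s}$ is entire and automorphic \cite{GJ}, with gamma
factor $\Gamma_\R(s+1)\Gamma_\C(s+k-1)$. Here $|b(p)|\le3$, and
$b(p)=\lambda(p)^2-1$ for $p\nmid q$. The coefficients of
$L(f\times f,s)=\zeta(s)L(\ad f,s)=\sum\rho(n)n^{-s}$ are nonnegative, and
$\rho(p)=1+b(p)$. For $p\nmid q$ we have $b(p)^2\le9(1-|\lambda(p)|)^2$, so
\eqref{eq:harmless} gives
\begin{equation}\label{eq:Delta}
\exp\sum_{p\le X}\frac{b(p)^2}p\lle e^{9\Delta},\qquad
\cP(|\lambda|)^2\lle e^{-\Delta}\cP(\rho).
\end{equation}

Let $C$ be the common conductor of $\ad f$ and $f\times f$, and set
\[
Q=q/\sqrt C,\qquad T=k\sqrt C=X/Q .
\]
In the notation of Section \ref{sec:local}, the $p$-part of $Q$ is $p^{n-N/2}$.
Lemma \ref{lem:N} therefore gives $r^{1/2}\le Q\le q_2\le r^2$. Applying that
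lemma for $p\mid q_1$, and Corollary \ref{cor:local} with $\eta=1/4$ for
$p\mid q_2$, we find that
\begin{equation}\label{eq:H}
\frac1k\prod_{p\mid q}H_p(s_p)H_p(1-s_p)\lle\frac{Q^{1/2}}X=\frac1{TQ^{1/2}}
\qquad\text{whenever all }|\Re(s_p)-\tfrac12|\le\tfrac14 .
\end{equation}

If $\phi$ is a Maass eigencuspform, its Laplace eigenvalue is $1/4+t_\phi^2$
with $t_\phi$ real, and its Hecke eigenvalues are
$\lambda_\phi(p)=p^{s_p-1/2}+p^{1/2-s_p}$ with $|\Re(s_p)-1/2|\le1/4$
\cite{GJ}. The prime number theorem for $L(\phi\times\phi,s)$ gives
\begin{equation}\label{eq:pnt}
\sum_{p\le u}\lambda_\phi(p)^2\log p\le(1+o(1))u,\qquad\text{so}\qquad
\exp\sum_{p\le X}\frac{\lambda_\phi(p)^2}p\lle\log X .
\end{equation}

Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\SL_2(\Z)$, let
$E_s(z)=\sum_{\Gamma_\infty\backslash\SL_2(\Z)}(\Im\,\gamma z)^s$, and let
\[
\hgt(z)=\max_{(c,d)\in\Z^2\setminus\{0\}}\frac y{|cz+d|^2} .
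\]
We use the following standard facts \cite{Iw}. The only pole of $E_s$ in
$\Re(s)\ge1/2$ is at $s=1$, with residue $3/\pi$. On the line $\Re(s)=1/2$, the
constant term of $E_s$ has absolute value at most $2y^{1/2}$, and
$E_s(z)\ll(1+|s|)^{O(1)}\hgt(z)^{1/2}$. For $g\in C_c^\infty(0,\infty)$, with
rapidly decaying Mellin transform $\hat g(s)=\int g(y)y^{-s-1}dy$, the
incomplete Eisenstein series is
\begin{equation}\label{eq:mellin}
\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}g(\Im\,\gamma z)
=\frac3\pi\hat g(1)+\int_{(1/2)}\hat g(s)E_s(z)\,\frac{ds}{2\pi i},
\end{equation}
and the first term on the right is its mean value on $Y_0(1)$.

\subsection{Estimates for $L$-values}
The first lemma is a version of \cite[Lemma 2]{HS}. We prove it by the
positivity argument of \cite{Gol,HL}.

\begin{lemma}\label{lem:lower}
We have $\cP(\rho)\lle L(\ad f,1)$.
\end{lemma}

\begin{proof}
For a suitably small $c_\eps>0$, the function $L(\ad f,s)$ has no zero in
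$[\beta,1]$, where $\beta=1-c_\eps/(r^\eps\log X)\ge3/4$. If $f$ does not have
complex multiplication, this holds even without the factor $r^\eps$, by the
theorem of Goldfeld, Hoffstein and Lieman \cite[Appendix]{HL}. Otherwise
$L(\ad f,s)=L(\chi,s)L(f',s)$, where $\chi$ is a quadratic character with
$\pi_p\cong\pi_p\otimes\chi_p$ for all $p$, and $f'$ is a newform of weight
$2k-1$ and level dividing $C$. By \cite{HR}, $L(f',s)$ has no real zero within
$c/\log X$ of $1$, for an absolute $c>0$. If $p^2\nmid q$, then $\pi_p$ has a
nontrivial standard $L$-factor while its ramified twists do not, so $\chi_p$ is
unramified. The conductor of $\chi$ is therefore at most $4r$, and Siegel's
theorem gives the claim.

It follows that $L(f\times f,\beta)<0$. Put $M=X^{10}$. We move the integral of
$L(f\times f,\beta+u)\Gamma(u)M^u$ from $\Re(u)=1$ to $\Re(u)=1/2-\beta$, where
we use the crude bound $L(f\times f,1/2+it)\ll X(1+|t|)^2$. This gives
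\[
\sum_n\frac{\rho(n)}{n^\beta}e^{-n/M}
=L(\ad f,1)\Gamma(1-\beta)M^{1-\beta}+L(f\times f,\beta)+O(1/X).
\]
The term $n=1$ absorbs the error, and so
$\sum_{n\le M}\rho(n)/n\lle L(\ad f,1)\log X$.

Now give the weight $\rho(n)/n$ to each squarefree $n$ composed of primes
$p\le X$. The weighted mean of $\log n$ is at most
$\sum_{p\le X}\rho(p)(\log p)/p\le5\log X$. At least half of the total weight
therefore lies on $n\le M$, and
\[
\sum_{n\le M}\frac{\rho(n)}n\ge\frac12\prod_{p\le X}\Bigl(1+\frac{\rho(p)}p\Bigr)
\gg\cP(\rho)\log X.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
For $t\in\R$ and a Maass eigencuspform $\phi$, we have
\begin{align*}
L(f\times f,\tfrac12)&\lle T^{1/2}\,\cP(\rho),\\
L(\ad f,\tfrac12+it)&\lle(1+|t|)\,T^{1/2}\,\cP(|b|),\\
L(\ad f\times\phi,\tfrac12)&\lle T\,\cP(|b\lambda_\phi|).
\end{align*}
\end{lemma}

\begin{proof}
Let $g(n)$ be the absolute value of the $n$th coefficient of the $L$-function in
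question. Then $g$ is multiplicative, and on the primes it equals $\rho$, $|b|$
or $|b\lambda_\phi|$. The analytic conductor is $O_\phi(M^2)$, where $M=T$,
$T(1+|t|)^{3/2}$ or $T^2$ respectively. The approximate functional equation
\cite[Theorem 5.3, Proposition 5.4]{IK} shows that the $L$-value is
\begin{equation}\label{eq:afe}
\ll_\phi\sum_n\frac{g(n)}{\sqrt n}\Bigl(1+\frac nM\Bigr)^{-2}.
\end{equation}
(In the first case we take $(1-4u^2)e^{u^2}$ as the auxiliary function. Its
zeros cancel the poles of the completed $L$-function, so there is no polar
term.)

We have $g(p^j)\ll(j+1)^5p^{j/4}$. Together with \eqref{eq:pnt}, this gives
\[
\sum_{p\le u}g(p)\log p\ll_\phi u,\qquad
\sum_p\sum_{j\ge2}\frac{g(p^j)\log p^j}{p^j}\ll1 .
\]
For any nonnegative multiplicative function with these two properties, an
elementary inequality \cite[Theorem 01]{HT} yields
\[
\sum_{n\le u}g(n)\ll_\phi u\,B(u)\quad(u\ge1),\qquad\text{where}\quad
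B(u)=\frac1{\log2u}\exp\sum_{p\le u}\frac{g(p)}p .
\]
By partial summation, the first property also gives
\[
\frac{B(u)}{B(v)}\ll_\phi
\Bigl(\frac{\log2u}{\log2v}+\frac{\log2v}{\log2u}\Bigr)^{O_\phi(1)}
\qquad(u,v\ge1).
\]
Summing over dyadic ranges, we see that \eqref{eq:afe} is
$O_\phi(M^{1/2}B(M))$. Finally, $X/r^2\le M\le X^2(1+|t|)^{3/2}$, where $t=0$ in
the first and third cases. Hence $B(M)\lle(1+|t|)^{1/4}B(X)$, and
$B(X)\asymp\cP(g)$.
\end{proof}

\subsection{Bound for $D_f(\phi)$ by $L$-functions}
For $\Re(s)>1$, the Rankin--Selberg method \cite[\S19]{Jac} expresses $\nu(E_s)$
as the product of a constant, the function $(4\pi)^{-s}\Gamma(s+k-1)$, and an
Euler product. The factor at $p$ is a constant multiple of $J(W,s)$, hence of
$H_p(s)L_p(s)/\zeta_p(2s)$. The overall constant is determined by the residue at
$s=1$, where $H_p(1)=1$. Thus, by analytic continuation,
\begin{equation}\label{eq:RS}
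\nu(E_s)=\frac\pi2(4\pi)^{1-s}\,\frac{\Gamma(s+k-1)}{\Gamma(k)}\,
\frac{L(f\times f,s)}{\zeta(2s)L(\ad f,1)}\prod_{p\mid q}H_p(s).
\end{equation}
For a Maass eigencuspform $\phi$, Ichino's formula \cite[Theorem 1.1]{Ich}, with
the archimedean factor computed by Watson \cite[Theorem 3]{Wat}, reads
\begin{equation}\label{eq:ichino}
|\nu(\phi)|^2=c_\phi\,\frac{|\Gamma(k-\frac12+it_\phi)|^2}{\Gamma(k)^2}\,
\frac{L(\ad f\times\phi,\frac12)}{L(\ad f,1)^2}\prod_{p\mid q}I_p^*(s_p).
\end{equation}
Here $c_\phi$ depends only on $\phi$; it contains the factor $L(\phi,1/2)$, and
vanishes if $\phi$ is odd. In both formulas we shall use
$|\Gamma(k-\frac12+it)|\le\Gamma(k-\frac12)\ll k^{-1/2}\Gamma(k)$.

\begin{proposition}\label{prop:L}
For $\phi$ as in Theorem \ref{thm:rate}, we have
$D_f(\phi)\lle(r\log X)^{-1/8}e^{18\Delta}$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ is cuspidal, so that $D_f(\phi)=\nu(\phi)$. Inserting
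\eqref{eq:ichino-local}, \eqref{eq:H} and Lemmas \ref{lem:lower} and
\ref{lem:upper} in \eqref{eq:ichino}, we get
\[
|D_f(\phi)|^2\lle Q^{-1/2}\,\frac{\cP(|b\lambda_\phi|)}{\cP(1+b)^2}
\ll Q^{-1/2}\,\cP(|b\lambda_\phi|+2|b|).
\]
Now $|b\lambda_\phi|\le\frac18\lambda_\phi^2+2b^2$ and $2|b|\le\frac12+2b^2$. By
\eqref{eq:Delta} and \eqref{eq:pnt}, it follows that
$|D_f(\phi)|^2\lle Q^{-1/2}(\log X)^{-3/8}e^{36\Delta}$.

For $s=1/2+it$ we have $|H_p(s)|^2=H_p(s)H_p(1-s)$ and
$\zeta(s)/\zeta(2s)\ll1+|t|$. So \eqref{eq:RS} gives in the same way
\[
\frac{\nu(E_s)}{(1+|t|)^2}\lle Q^{-1/4}\,\frac{\cP(|b|)}{\cP(1+b)}
\ll Q^{-1/4}\,\cP(2|b|)\lle Q^{-1/4}(\log X)^{-1/2}e^{18\Delta}.
\]
By \eqref{eq:mellin}, the last expression also bounds $D_f(\phi)$ when $\phi$ is
an incomplete Eisenstein series. In both cases we conclude by $Q\ge r^{1/2}$.
\end{proof}

The same formula controls the mass high in the cusp, whatever the size of
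$\Delta$.

\begin{lemma}\label{lem:height}
We have $\nu(\hgt^{1/2})\lle1$.
\end{lemma}

\begin{proof}
Let $E^*=\lim_{s\to1/2}\zeta(2s)E_s$. On the standard fundamental domain
$\hgt(z)=y$, and the Fourier expansion gives $E^*(z)=y^{1/2}\log y+O(y^{1/2})$.
Hence $\hgt^{1/2}\le E^*+O(1)$. By \eqref{eq:RS}, \eqref{eq:H} and Lemmas
\ref{lem:lower} and \ref{lem:upper},
\[
\nu(E^*)\lle\frac{|L(f\times f,\frac12)|}{T^{1/2}L(\ad f,1)}\lle1.\qedhere
\]
\end{proof}

\subsection{Unfolding at the wide cusps}
Fix a smooth function $h\ge0$, supported in $[1,2]$, with $\hat h(1)=\pi/3$. For
$Y\ge1$ define
\[
\cE(z)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)\\
(c_\gamma,q_2)=1}}h(Y\,\Im\,\gamma z),
\]
where $c_\gamma$ is the lower left entry of $\gamma$. Right multiplication by
$\Gamma_0(q)$ preserves the condition on $c_\gamma$, so $\cE$ is a function on
$Y_0(q)$.

\begin{lemma}\label{lem:weight}
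With $\theta=\prod_{p\mid q_2}(1+1/p)^{-1}$, we have
$\nu(|\cE-\theta Y|)\lle Y^{1/2}$.
\end{lemma}

\begin{proof}
Sum $y^s|cz+d|^{-2s}$ over all nonzero $(c,d)\in\Z^2$ with $c$ prime to $q_2$.
We may do this by extracting the common factor of $c$ and $d$, or by applying
M\"obius inversion to the condition on $c$. Comparing the results gives, for
$\Re(s)>1$,
\[
\sum_{(c_\gamma,q_2)=1}(\Im\,\gamma z)^s
=\prod_{p\mid q_2}\zeta_p(2s)\sum_{\substack{m\mid q_2\\m\text{ squarefree}}}
\frac{(-1)^{\omega(m)}}{m^s}E_s(mz).
\]
The right side has residue $3\theta/\pi$ at $s=1$. The definition of the height
shows that $\hgt(mz)\le m\hgt(z)$, so on the line $\Re(s)=1/2$ the right side is
$\ll4^{\omega(q_2)}(1+|s|)^{O(1)}\hgt(z)^{1/2}$. Integrating against
$\hat h(s)Y^s$ and moving the contour to that line, we obtain
$\cE(z)-\theta Y\lle Y^{1/2}\hgt(z)^{1/2}$. Now apply Lemma \ref{lem:height}.
\end{proof}

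\begin{lemma}\label{lem:unfold}
For each bounded measurable function $\Psi$ on $Y_0(1)$,
\begin{equation}\label{eq:unfold}
\nu(\Psi\cE)=\frac1{\mu_f(1)}\sum_{\substack{dw=q\\d\mid q_1}}
\int_0^\infty h(Yy)\int_0^w\Psi(z)F(z/w)\,\frac{dx\,dy}{y^2}.
\end{equation}
\end{lemma}

\begin{proof}
The matrices in the definition of $\cE$ make up the double cosets
$\Gamma_\infty\sigma^{-1}\Gamma_0(q)$ for which the denominator $d=(c_\sigma,q)$
of the cusp $\sigma\infty$ divides $q_1$. Such a $d$ is prime to $w=q/d$. There
is therefore exactly one cusp of denominator $d$, its width is $w$, and we may
take $\sigma=\smat uvdw\in\SL_2(\Z)$. Its double coset unfolds to the integral
of $h(Yy)\Psi(z)F(\sigma z)$ over the strip $0\le x\le w$. Finally,
$\sigma\diag(w,1)=\smat{uw}vqw$ is an Atkin--Lehner matrix. It sends $f$ to
$\pm f$ \cite[Theorem 3]{AL}, so $F(\sigma z)=F(z/w)$.
\end{proof}

\subsection{Bound for $D_f(\phi)$ by shifted sums}\label{sec:sieve}
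For $\ell\ge1$, put $S_\ell(u)=\sum_{1\le n\le u-\ell}|\lambda(n)\lambda(n+\ell)|$.
Every multiplicative function with $|\lambda(n)|\le\tau(n)$ satisfies
\[
S_\ell(u)\ll_\eps\frac u{(\log u)^{2-\eps}}
\exp\sum_{p\le u}\frac{2|\lambda(p)|}p\qquad(u\ge2),
\]
uniformly in $\ell$ and $\lambda$. This is Holowinsky's sieve bound \cite{Hol},
in the form that follows from \cite[Corollary 2]{Hen}; compare
\cite[Theorem 3.10]{N1}. (The factor depending on $\ell$ in \cite{Hen} is
$\prod_{p\mid\ell}(1+1/p)^{O(1)}$, which is $O_\eps((\log u)^\eps)$ when the sum
is nonempty.) It implies that
\begin{equation}\label{eq:shifted}
S_\ell(u)\lle\bigl(X^{1/2}+u+u^2/X^2\bigr)\,\cP(|\lambda|)^2\qquad(u>0).
\end{equation}
Indeed, this is immediate for $X^{1/2}\le u\le X^2$, and follows by monotonicity
for smaller $u$. For $u>X^2$ we lose at most a factor
$(\log u/\log X)^3\ll u/X^2$.

We also need the classical Rankin--Selberg formula
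\[
\mu_f(1)=\frac\pi3\,[\SL_2(\Z):\Gamma_0(q)]\,\frac{\Gamma(k)}{(4\pi)^k}
\res_{s=1}\sum_n\frac{\lambda(n)^2}{n^s}.
\]
The residue differs from $L(\ad f,1)/\zeta(2)$ by a factor $\exp(O(1/p))$ for
each $p\mid q$. By \eqref{eq:harmless}, \eqref{eq:Delta} and Lemma
\ref{lem:lower}, it follows that
\begin{equation}\label{eq:norm}
q\,\frac{\Gamma(k)}{(4\pi)^k}\,\cP(|\lambda|)^2\lle e^{-\Delta}\mu_f(1).
\end{equation}

\begin{proposition}\label{prop:sieve}
For $\phi$ as in Theorem \ref{thm:rate}, we have $D_f(\phi)\lle e^{-\Delta/5}$.
\end{proposition}

\begin{proof}
Let $\Psi$ be $\phi$ minus its mean value, so that $D_f(\phi)=\nu(\Psi)$, and
let $1\le Y\le X$. Since $\Psi$ is bounded and $1/\theta\lle1$, Lemma
\ref{lem:weight} gives
\begin{equation}\label{eq:insert}
D_f(\phi)\lle Y^{-1}|\nu(\Psi\cE)|+Y^{-1/2},\qquad\nu(\cE)\lle Y .
\end{equation}
Write $\Psi(z)=\sum_{l\in\Z}\Psi_l(y)e^{2\pi ilx}$. Then
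\[
\Psi_0(y)\ll_\phi y^{1/2},\qquad\Psi_l(y)\ll_\phi(ly)^{-2}\quad(l\neq0).
\]
The first bound is trivial for a cusp form, and otherwise follows from
\eqref{eq:mellin}. For the second we integrate by parts twice. The function
$y^2\partial_x^2\phi$ is bounded, since its values are second derivatives along
the horocycle flow of the lift of $\phi$ to $\SL_2(\Z)\backslash\SL_2(\R)$.

Insert this expansion in \eqref{eq:unfold}, where $y\asymp1/Y$. As $F$ and $h$
are nonnegative, the term $l=0$ contributes $O_\phi(Y^{-1/2}\nu(\cE))$, which is
$\lle Y^{1/2}$. For $l\ne0$ we use
\[
F(z/w)=(y/w)^k\sum_{m,n\ge1}\lambda(m)\lambda(n)(mn)^{(k-1)/2}
e^{-2\pi(m+n)y/w}e^{2\pi i(m-n)x/w}.
\]
The integral over $x$ selects the pairs with $n-m=lw$ and gives a factor $w$.
Put $v=(m+n)/2\ge\sqrt{mn}$. The weight attached to $\lambda(m)\lambda(n)$ is
then $O_\phi(Y^2/l^2)$ times
\[
w\int_0^\infty h(Yy)(y/w)^kv^{k-1}e^{-4\pi vy/w}\,\frac{dy}{y^2}
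=(4\pi)^{1-k}\int_0^\infty h\Bigl(\frac{Ywt}{4\pi v}\Bigr)t^{k-2}e^{-t}\,dt .
\]
The last integrand vanishes unless $m,n\le Ywt$. Hence the terms $l\ne0$
contribute
\begin{equation}\label{eq:off}
\ll_\phi\frac{Y^2}{(4\pi)^k\mu_f(1)}\sum_{\substack{dw=q\\d\mid q_1}}
\sum_{l\ge1}\frac1{l^2}\int_0^\infty S_{lw}(Ywt)\,t^{k-2}e^{-t}\,dt .
\end{equation}
By \eqref{eq:shifted}, and because $Ywk\le X^2$, the integral is
\[
\lle\Gamma(k)\Bigl(\frac{X^{1/2}}{k-1}+Yw+\frac{Y^2w^2k}{X^2}\Bigr)\cP(|\lambda|)^2
\ll\Gamma(k)\,(q^{1/2}+Yw)\,\cP(|\lambda|)^2 .
\]
The sum of $q^{1/2}+Yw$ over the cusps is at most
$\tau(q)q^{1/2}+Yq\prod_{p\mid q}(1+1/p)\lle Yq$. So \eqref{eq:norm} shows that
\eqref{eq:off} is $\lle Y^3e^{-\Delta}$. Returning to \eqref{eq:insert}, we
obtain
\[
D_f(\phi)\lle Y^{-1/2}+Y^2e^{-\Delta}.
\]
Take $Y=e^{2\Delta/5}$, which is permissible since
$0\le\Delta\le\log\log X+O(1)$.
\end{proof}

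\subsection{Deduction of Theorems \ref{thm:rate} and \ref{thm:main}}\label{sec:end}
Multiplying the bound of Proposition \ref{prop:L} by the ninetieth power of the
bound of Proposition \ref{prop:sieve} eliminates $\Delta$:
\[
|D_f(\phi)|^{91}\lle(r\log X)^{-1/8}.
\]
Since $8\cdot91<1000$, this proves Theorem \ref{thm:rate} with
$\delta_1=\delta_2=1/1000$.

Every function in $C_c(Y_0(1))$ is a uniform limit of linear combinations of
Maass eigencuspforms and incomplete Eisenstein series \cite{Iw}. Since
$|D_f(\phi)|\le2\sup|\phi|$, Theorem \ref{thm:rate} shows that the pushforwards
of the measures $\nu$ converge vaguely to $(3/\pi)\mu$ as $qk\to\infty$. These
are probability measures and so is their limit. The convergence therefore holds
against every bounded continuous function, which is Theorem \ref{thm:main}.\qed

\end{document}
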